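# A Short Proof of the Strong Approximation for Empirical Processes Indexed by Lipschitz Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cattaneo and Yu established a uniform Gaussian strong approximation for empirical processes on $\mathbb R^d$ whose rate reflects the total variation and the Lipschitz constant of the indexing functions. This paper gives a short proof of their main theorem, under the same assumptions and with universal constants. The coupling is the dyadic Hungarian one, but its error is controlled by a single exponential supermartingale. Neither Tusnády's inequality nor Rio's exponential inequality is used, and no coupling result is quoted. The argument also deletes one term from the original bound, so that the local total variation constant and the accompanying factor $\sqrt{\log n}$ disappear.

## 1. Introduction

Given i.i.d. random vectors $\mathbf x_1,\dots,\mathbf x_n$ with law $\mathbb P_X$ on $\mathbb R^d$ and a class of functions $\mathscr H$, consider the empirical process

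$$X_n(h)=\frac1{\sqrt n}\sum_{i=1}^n\big(h(\mathbf x_i)-\mathbb E[h(\mathbf x_i)]\big),\qquad h\in\mathscr H. \tag{1}$$

A uniform Gaussian strong approximation is a centered Gaussian process $Z_n$, built jointly with the sample and having the covariance of $X_n$, for which

$$\|X_n-Z_n\|_{\mathscr H}=\sup_{h\in\mathscr H}|X_n(h)-Z_n(h)|=O(\varrho_n)\quad\text{a.s.} \tag{2}$$

Such statements remain informative when $\mathscr H$ changes with $n$ and $X_n$ has no weak limit, as happens in nonparametric smoothing.

For half-lines in $\mathbb R$, Komlós, Major and Tusnády [9] obtained $\varrho_n=n^{-1/2}\log n$. For VC-type classes of bounded variation in dimension $d\ge2$, Rio [14] obtained $n^{-1/(2d)}\sqrt{\log n}$. Cattaneo and Yu [3] showed that a Lipschitz condition improves this to $n^{-1/d}\sqrt{\log n}+n^{-1/2}\log n$. Their main result, Theorem 1 of [3], is a nonasymptotic inequality that contains all these rates and allows general entropy conditions. After a standard discretization, the proof outlined in [3, Section 3] has three components.

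1. Tusnády's inequality couples each binomial split of a dyadic cell with a Gaussian variable.
2. Rio's exponential inequality [14, Theorem 2.1], and an analogue for Lipschitz functions, add up the dependent errors over all cells. The resulting bound carries an extra $\sqrt{\log n}$ unless the total variation is also controlled locally.
3. The errors from projecting onto step functions are bounded separately and balanced against the coupling error.

This paper replaces these components by one Bernstein-type inequality, valid for every bounded function (Theorem 2), and proves that inequality from scratch.

The difficulty lies in the second component. A cell $I$ that holds $N_I$ observations splits with variance $N_I$, whereas the Gaussian process requires variance $n|I|$, and these mismatches are passed from each cell to its descendants. We add to the accumulated error the potential

$$\sum_I w_I\,\frac{(N_I-n|I|)^2}{N_I+n|I|},$$

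where the sum runs over the current level and $w_I$ is a concave quadratic function of the variance of the indexing function on $I$. The exponential of the total, divided by a deterministic factor, is a supermartingale. Checking this involves only one cell and its two halves.

Section 2 fixes notation, Section 3 states the results, and the Appendix contains all proofs. The other theorems of [3], on residual-based processes and quasi-uniform partitions, are not considered here.

### 1.1. Related Literature

The dyadic quantile construction is due to [9]; see [1] and [13, Chapter 10] for treatments based on Tusnády's inequality. Its combination with Haar expansions is due to Koltchinskii [8] and Rio [14]. Both prove bounds for one function at a time, of the same general type as Theorem 2, and Grama and Nussbaum [7] do so for partial sums. The Lipschitz estimate of the Haar coefficients, the surrogate measure and the discretization used below follow [3].

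Two ideas come from Chatterjee's proof of the strong embedding for the simple random walk [4]. First, Lemma 1 is a version of his Theorem 3.1. The smoothing by a uniform variable, the formula for the Stein kernel and the moment inequality in its proof are his. We verify that inequality directly for the quantile coupling, which avoids his fixed point argument. Second, he runs an induction on exponential moments with a quadratic penalty on the conditioned value, and our potential plays a similar role. The use of a concave correction to absorb squared differences is a familiar Bellman function device in dyadic harmonic analysis [12]. The ratio in the potential is the summand of the Vincze–Le Cam (triangular) divergence.

Krishnapur [10] simplifies the univariate coupling step but leaves the passage to processes unchanged. Laha and Austern [11] sharpen univariate couplings based on Stein kernels. Cattaneo, Masini and Underwood [2] approach empirical processes through moment matching. We know of no earlier proof of [3, Theorem 1] other than the original. The contribution here is the supermartingale of Sections A.2 and A.3, together with the improved bound that it yields.

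## 2. Notation

The letter $C$ denotes a universal constant that may change between occurrences; in particular, it does not depend on $d$. We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_\infty$ for the maximum or supremum norm, and $\|\cdot\|_p$ for $L_p$ norms. The Lebesgue measure of $I$ is $|I|$, the standard normal distribution function is $\Phi$, and $\sigma_1(\mathbf A)\ge\dots\ge\sigma_d(\mathbf A)$ are the singular values of $\mathbf A$. The intrinsic semi-metric on $\mathscr H$ is $\mathfrak d(h,h')=\operatorname{Var}[h(\mathbf x_1)-h'(\mathbf x_1)]^{1/2}$. We use the convention $0\cdot\infty=0$.

### 2.1. Main Definitions

These notions are those of [3].

**Definition 1.** A class $\mathscr H$ of Borel functions is *pointwise measurable* if it has a countable subclass $\mathscr H_0$ such that each $h\in\mathscr H$ is the pointwise limit of a sequence in $\mathscr H_0$.

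**Definition 2.** Let $\mathcal A=\bigcup_{h\in\mathscr H}\{h\ne0\}$. A probability measure $\mathbb Q$ on $\mathbb R^d$, with support $\mathcal Q$, is a *surrogate measure* if it agrees with $\mathbb P_X$ on $\mathcal A\cap\operatorname{Supp}(\mathbb P_X)$ and gives no mass to $\mathcal A\setminus\operatorname{Supp}(\mathbb P_X)$. A *normalizing transformation* is a diffeomorphism $\phi:\mathcal Q\to[0,1]^d$ that carries $\mathbb Q$ to Lebesgue measure. Its constants are

$$\mathtt c_1=d\,\sup_{\mathbf x\in\mathcal Q}\prod_{j=1}^{d-1}\sigma_j(\nabla\phi(\mathbf x)),\qquad \mathtt c_2=\sup_{\mathbf x\in\mathcal Q}\frac1{\sigma_d(\nabla\phi(\mathbf x))}.$$

In [3] the support of $h$ is printed as $\{h>0\}$, which we read as $\{h\neq0\}$. The only regularity of $\phi$ that we use is that it is a $C^1$ diffeomorphism from an open set $\mathcal O\subseteq\mathcal Q$ onto $(0,1)^d$. The examples of [3] with unbounded $\mathcal Q$ are therefore covered too.

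**Definition 3.** The *envelope*, *Lipschitz constant* and *total variation* of $\mathscr H$ are

$$\mathtt M=\sup_{h\in\mathscr H}\sup_{\mathbf x\in\mathcal Q}|h(\mathbf x)|,\qquad \mathtt L=\sup_{h\in\mathscr H}\sup_{\mathbf x\ne\mathbf x'\in\mathcal Q}\frac{|h(\mathbf x)-h(\mathbf x')|}{\|\mathbf x-\mathbf x'\|_\infty},\qquad \mathtt{TV}=\inf_{\mathcal U}\sup_{h\in\mathscr H}\sup_{\boldsymbol\eta}\int h\operatorname{div}\boldsymbol\eta .$$

Here $\mathcal U$ ranges over open sets containing $\mathcal Q$, and $\boldsymbol\eta$ over smooth vector fields with compact support in $\mathcal U$ and $\|\boldsymbol\eta\|\le1$.

**Definition 4.** The *uniform covering number* $\mathtt N(\varepsilon)$ is the supremum, over finitely supported probability measures $\mu$ on $\mathcal Q$, of the least number of open $L_2(\mu)$-balls of radius $\varepsilon\mathtt M$ that cover $\mathscr H$. The *uniform entropy integral* is $J(\delta)=\int_0^\delta\sqrt{1+\log\mathtt N(\varepsilon)}\,d\varepsilon$.

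## 3. General Empirical Process

Set

$$\mathsf m_{n,d}=\begin{cases}n^{-1/2}\sqrt{\log n},&d=1,\\ n^{-1/(2d)},&d\ge2,\end{cases}\qquad\qquad \mathsf l_{n,d}=\begin{cases}1,&d=1,\\ n^{-1/2}\sqrt{\log n},&d=2,\\ n^{-1/d},&d\ge3.\end{cases}$$

**Theorem 1.** *Let $\mathbf x_1,\dots,\mathbf x_n$ be i.i.d. with law $\mathbb P_X$ on $\mathbb R^d$, and assume that*

1. *$\mathscr H$ is pointwise measurable;*
2. *there are a surrogate measure $\mathbb Q$ and a normalizing transformation $\phi$;*
3. *$\mathtt M<\infty$ and $J(1)<\infty$.*

*Then an extension of the probability space carries a centered Gaussian process $(Z_n(h):h\in\mathscr H)$, with the covariance of $X_n$ and almost surely $\mathfrak d$-continuous paths, such that for all $t>0$,*

$$\mathbb P\Big[\|X_n-Z_n\|_{\mathscr H}>C\inf_{0<\delta<1}\Big\{\mathsf B_n\sqrt{t+\log\mathtt N(\delta)}+\mathsf F_n(t,\delta)\Big\}\Big]\le4e^{-t}, \tag{3}$$

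*where*

$$\mathsf B_n=\min\big\{\mathsf m_{n,d}\sqrt{\mathtt M},\ \mathsf l_{n,d}\sqrt{\mathtt c_2\mathtt L}\big\}\sqrt{\mathtt c_1\mathtt{TV}},\qquad \mathsf F_n(t,\delta)=\mathtt M\Big(J(\delta)+\frac{J(\delta)^2}{\delta^2\sqrt n}+\delta\sqrt t+\frac t{\sqrt n}\Big).$$

**Remark 1 (Comparison with the original statement).** Theorem 1 of [3] has the same hypotheses, and its bound differs from (3) in two ways. First, the braces contain the additional nonnegative term

$$\sqrt{\frac{\mathtt M}n}\,\min\Big\{\sqrt{\mathtt M\log n},\ \sqrt{\mathtt c_3\mathtt K+\mathtt M}\Big\}\big(t+\log\mathtt N(\delta)\big),$$

where $\mathtt K$ is a local total variation constant and $\mathtt c_3=2^{d-1}d^{d/2-1}\mathtt c_1\mathtt c_2^{d-1}$. Second, outside $\mathsf F_n$ the covering number is computed with the pointwise envelope $\sup_h|h|$ in place of $\mathtt M$, which can only increase it. Hence Theorem 1 implies [3, Theorem 1] in full.

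The proof moves the sample to the unit cube and applies the inequality of the next subsection to each member of a finite net of $\mathscr H$. That gives the first term in (3). The term $\mathsf F_n$ is the usual bound for the oscillations off the net.

### 3.1. Dyadic Coupling

Let $\mathcal I_0$ consist of the unit cube. Obtain $\mathcal I_{j+1}$ by halving each $I\in\mathcal I_j$ along coordinate $1+(j\bmod d)$, into a lower half $I_-$ and an upper half $I_+$. Cell boundaries are null sets and are ignored. Write $\mathcal I=\bigcup_{j\geq0}\mathcal I_j$ and $\mathcal I_{<k}=\bigcup_{j<k}\mathcal I_j$. For $g\in L_2([0,1]^d)$ put

$$\beta_I(g)=\frac1{|I|}\Big(\int_{I_+}g-\int_{I_-}g\Big),\qquad \mathcal E_n(g)=\sum_{I\in\mathcal I}\min\Big\{\frac1n,|I|\Big\}\,\beta_I(g)^2 .$$

The Haar expansion of $g$ is $\int g+\sum_I\beta_I(g)(\mathbf 1_{I_+}-\mathbf 1_{I_-})$. Its terms are orthogonal, so $\operatorname{Var}(g)=\sum_I|I|\beta_I(g)^2$.

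Let $\mathbf u_1,\dots,\mathbf u_n$ be i.i.d. uniform on the cube, with empirical process $U_n$. Let $N_I$ count the points in $I$, and set $S_I=N_{I_+}-N_{I_-}$. Take i.i.d. variables $V_I$, uniform on $[-1,1]$ and independent of the sample. Denote by $\Psi_m$ the distribution function of the sum of $m$ independent random signs and one further independent uniform variable on $[-1,1]$. Define

$$\xi_I=\Phi^{-1}\big(\Psi_{N_I}(S_I+V_I)\big),\qquad Z(g)=\sum_{I\in\mathcal I}\sqrt{|I|}\,\beta_I(g)\,\xi_I. \tag{4}$$

**Theorem 2.** *The $\xi_I$ are i.i.d. standard normal, so the series in (4) converges in $L_2$ and $Z$ is a centered Gaussian process with the covariance of $U_n$. If $g$ is measurable with $|g|\le M$, and $|\lambda|M\le1/96$, then*

$$\log\mathbb E\exp\big\{\lambda\sqrt n\,(U_n(g)-Z(g))\big\}\le750\,\lambda^2\,n\,\mathcal E_n(g). \tag{5}$$

*Consequently, for all $t>0$,*

$$\mathbb P\Big[|U_n(g)-Z(g)|>55\sqrt{\mathcal E_n(g)\,t}+\frac{96Mt}{\sqrt n}\Big]\le2e^{-t}. \tag{6}$$

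The coupling does not depend on $g$, and the term linear in $t$ involves only the supremum norm. This is why $\mathtt K$ is absent from Theorem 1. Smoothness enters only through the deterministic quantity $\mathcal E_n(g)$.

### 3.2. Special Cases and Related Literature

**Corollary 1 (VC-type Functions).** *In the setting of Theorem 1, let $n\ge2$ and $\mathtt N(\varepsilon)\le\mathtt a\,\varepsilon^{-\nu}$ on $(0,1)$, with $\mathtt a\ge e$ and $\nu\ge1$. Put $t_n=t+\nu\log(\mathtt an)$. Then*

$$\mathbb P\Big[\|X_n-Z_n\|_{\mathscr H}>C\Big(\mathsf B_n\sqrt{t_n}+\frac{\mathtt M\,t_n}{\sqrt n}\Big)\Big]\le4e^{-t}.$$

To see this, take $\delta=n^{-1/2}$ in (3) and note that $J(\delta)\le\delta\sqrt{3\nu\log(\mathtt an)}$ by Jensen's inequality. For fixed $\mathtt a$ and $\nu$, the choice $t=2\log n$ and the Borel–Cantelli lemma give (2) with

$$\varrho_n=\mathsf B_n\sqrt{\log n}+\mathtt M\,n^{-1/2}\log n .$$

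Corollaries 1 and 2 of [3], the first of which corresponds to [14, Theorem 1.1], give this rate when the local total variation is suitably bounded. Otherwise their second term has $(\log n)^{3/2}$ in place of $\log n$.

**Example 1 (Kernel Density Estimation).** Let $\mathscr H$ consist of translates of $b^{-d/2}K(\cdot/b)$, with $K$ Lipschitz and compactly supported. Suppose that $\mathtt c_1$, $\mathtt c_2$, $\mathtt a$ and $\nu$ stay bounded as $b\to0$. Then $\mathtt M=O(b^{-d/2})$, $\mathtt{TV}=O(b^{d/2-1})$ and $\mathtt L=O(b^{-d/2-1})$. Corollary 1 returns the rate $(nb^d)^{-1/d}\sqrt{\log n}+(nb^d)^{-1/2}\log n$ of [3].

## Appendix: Proofs

### A.1. One Binomial Variable

**Lemma 1.** *Let $S$ be a sum of $m\ge0$ independent random signs, let $V$ be uniform on $[-1,1]$ and independent of $S$, and let $\xi=\Phi^{-1}(\Psi_m(S+V))$. Then $\xi$ is standard normal, and*

$$\mathbb E\,e^{\theta(S-\sqrt m\,\xi)}\le e^{60\theta^2}\qquad\text{for }|\theta|\le1/8.$$

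*Proof.* Since $\Psi_m$ is continuous, $\xi$ is standard normal. The bound is trivial for $m=0$, so let $m\ge1$.

Put $\pi_s=\mathbb P[S=s]$ for $s=-m,-m+2,\dots,m$. The variable $W=S+V$ has density $p=\pi_s/2$ on $(s-1,s+1)$. The relation $(m-s)\pi_s=(m+s+2)\pi_{s+2}$ telescopes to $\sum_{s'>s}s'\pi_{s'}=(m-s)\pi_s/2$. Hence

$$\int_x^{m+1}y\,p(y)\,dy=\tau(x)p(x),\qquad\text{where }\ \tau(s+v)=m-sv+\frac{1-v^2}2>0\ \text{ for }|v|<1.$$

On $(-m-1,m+1)$ let $G=\sqrt m\,\Phi^{-1}\circ\Psi_m$ and $r(x)=x-G(x)$. The function $G$ is continuous and piecewise smooth, with $G'>0$. With $z=G(x)/\sqrt m$, a change of variables gives

$$\int_x^{m+1}Gp=\sqrt m\,\Phi'(z)=\frac{m\,p(x)}{G'(x)}.$$

So $A(x)=\int_x^{m+1}rp$ satisfies $A=(\tau-m/G')p$. By the arithmetic–geometric mean inequality,

$$A\,r'=\Big(\tau+m-\tau G'-\frac m{G'}\Big)p\le\big(\sqrt\tau-\sqrt m\big)^2p .$$

As $x\to\pm(m+1)$ we have $r=O(|z|)$, and $A=O(e^{-z^2/2})$ because $W$ is bounded and centered. Integrating by parts on compact subintervals and passing to the limit, we get for each integer $k\ge1$

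$$\mathbb E\,r(W)^{2k}=-\int A'\,r^{2k-1}\le(2k-1)\,\mathbb E\Big[r(W)^{2k-2}\big(\sqrt{\tau(W)}-\sqrt m\big)^2\Big].$$

Hölder's inequality now gives $\|r(W)\|_{2k}\le\sqrt{2k}\,\|\sqrt{\tau(W)}-\sqrt m\|_{2k}$. Moreover, $|\sqrt{\tau(W)}-\sqrt m|\le(|S|+\frac12)/\sqrt m$, and $\|S\|_{2k}\le\sqrt{2km}$ by Khintchine's inequality. Since $S-\sqrt m\,\xi=r(W)-V$,

$$\|S-\sqrt m\,\xi\|_{2k}\le\sqrt{2k}\,\big(\sqrt{2k}+\tfrac12\big)+1\le4k .$$

Negating $(S,V)$ negates $\xi$, so the odd moments of $S-\sqrt m\,\xi$ vanish. Using $(2k)^{2k}\le e^{2k}(2k)!$, we bound the moment generating function by $\sum_{k\ge0}(4e^2\theta^2)^k$. For $|\theta|\le1/8$ we have $4e^2\theta^2\le1/2$, so this sum is at most $e^{8e^2\theta^2}\le e^{60\theta^2}$. ∎

### A.2. One Cell

For $m\ge0$ and $\mu>0$, let

$$T(m,\mu)=\frac{(m-\mu)^2}{m+\mu}.$$

**Lemma 2.** *Let $(S,\xi)$ be as in Lemma 1. Let $\mu>0$, $|b|\le1/32$, $w_+,w_-\in[0,1/16]$ and $\bar w=(w_++w_-)/2$. Write $T=T(m,\mu)$ and $T_\pm=T\big(\frac{m\pm S}2,\frac\mu2\big)$. Then*

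$$\log\mathbb E\exp\big\{b(S-\sqrt\mu\,\xi)+w_+T_++w_-T_-\big\}\le\big\{\bar w+2b^2+5(w_+-w_-)^2\big\}\,T+240b^2+2\bar w .$$

*Proof.* From $T(m,\mu)=m-3\mu+4\mu^2/(m+\mu)$ we obtain the identity

$$2T_\pm=T(m\pm S,\mu)=T\pm\gamma S+\frac{4\mu^2S^2}{(m+\mu)^2(m\pm S+\mu)},\qquad\gamma=\frac{(m-\mu)(m+3\mu)}{(m+\mu)^2}.$$

Because $m\pm S\ge0$ and $4m\mu\le(m+\mu)^2$, the last fraction in the identity is at most $S^2/m$, read as $0$ if $m=0$. The exponent in the lemma is therefore at most $\bar wT+Y_1+Y_2+Y_3+Y_4$, where

$$Y_1=b(S-\sqrt m\,\xi),\quad Y_2=b(\sqrt m-\sqrt\mu)\,\xi,\quad Y_3=\tfrac12(w_+-w_-)\gamma S,\quad Y_4=\bar w\,S^2/m .$$

By Hölder's inequality, $\log\mathbb Ee^{Y_1+\dots+Y_4}\le\sum_i\kappa_i$ with $\kappa_i=\frac14\log\mathbb Ee^{4Y_i}$. We bound the four terms.

- Lemma 1 gives $\kappa_1\le240b^2$.
- Since $\xi$ is standard normal, $\kappa_2=2b^2(\sqrt m-\sqrt\mu)^2\le2b^2T$.
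- Since $\mathbb Ee^{\theta S}\le e^{m\theta^2/2}$ and $m\gamma^2\le9T$, we have $\kappa_3\le\frac92(w_+-w_-)^2T$.
- Let $\zeta$ be an independent standard normal variable. For $m\ge1$ and $0\le a\le1/4$, we have $\mathbb Ee^{aS^2/m}=\mathbb Ee^{\sqrt{2a/m}\,S\zeta}\le\mathbb Ee^{a\zeta^2}=(1-2a)^{-1/2}\le e^{2a}$. Hence $\kappa_4\le2\bar w$.

Adding these bounds proves the lemma. ∎

### A.3. Proof of Theorem 2

*Step 1: the Gaussian variables.* Let $\mathcal F_j$ be generated by $(V_I:I\in\mathcal I_{<j})$ and by the cells of $\mathcal I_j$ in which $\mathbf u_1,\dots,\mathbf u_n$ lie. Given $\mathcal F_j$, the points choose the halves of their cells by independent fair coins. So the pairs $(S_I,\xi_I)$, $I\in\mathcal I_j$, are conditionally independent, each distributed as in Lemma 1 with $m=N_I$.

In particular, the $\xi_I$ of level $j$ are i.i.d. standard normal and independent of $\mathcal F_j$. They are also $\mathcal F_{j+1}$-measurable, so the whole family is i.i.d. Parseval's identity gives the covariance of $Z$. Below, $D(g)=\sqrt n\,(U_n(g)-Z(g))$.

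*Step 2: step functions.* Suppose that $g$ is constant on each cell of $\mathcal I_k$, that $|g|\le M$, and that $|\lambda|M\le1/32$. We claim that

$$\log\mathbb Ee^{\lambda D(g)}\le248\,\lambda^2\sum_{I\in\mathcal I_{<k}}\beta_I(g)^2. \tag{7}$$

Put $b_I=\lambda\beta_I(g)$, and let $v_I$ be the variance of $\lambda g$ under the uniform law on $I$. A bar denotes the average over the two halves, as in $\bar v_I=(v_{I_+}+v_{I_-})/2$. Then

$$v_I=b_I^2+\bar v_I,\qquad 0\le v_I\le2^{-10},\qquad v_I=0\ \text{ for }I\in\mathcal I_k .$$

Define the weights

$$w_I=\psi(v_I),\qquad\psi(v)=4v-320v^2 .$$

On $[0,2^{-10}]$ we have $2\le\psi'\le4$, so $0\le w_I\le4v_I\le1/16$. Also $\psi(\bar v_I)-\bar w_I=80(v_{I_+}-v_{I_-})^2$. Therefore

$$w_I\ge\psi(\bar v_I)+2b_I^2\ge\bar w_I+2b_I^2+5(w_{I_+}-w_{I_-})^2. \tag{8}$$

For $0\le j\le k$ consider the $\mathcal F_j$-measurable variable

$$\Lambda_j=\sum_{I\in\mathcal I_{<j}}b_I\big(S_I-\sqrt{n|I|}\,\xi_I\big)+\sum_{I\in\mathcal I_j}w_I\,T(N_I,n|I|).$$

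Then $\Lambda_0=0$ because $T(n,n)=0$, and $\Lambda_k=\lambda D(g)$ by the Haar expansion. Apply Lemma 2 conditionally on $\mathcal F_j$ to each $I\in\mathcal I_j$, with $m=N_I$ and $\mu=n|I|$. This is allowed since $|b_I|\le\sqrt{v_I}\le1/32$. By (8), the resulting coefficient of $T(N_I,n|I|)$ is at most $w_I$. Hence

$$\mathbb E\big[e^{\Lambda_{j+1}}\mid\mathcal F_j\big]\le e^{\Lambda_j}\exp\Big\{\sum_{I\in\mathcal I_j}\big(240b_I^2+8\bar v_I\big)\Big\}.$$

With sums over $\mathcal I_{<k}$, we have $2\sum\bar v_I\le\sum v_I=\sum b_I^2+\sum\bar v_I$, so $\sum\bar v_I\le\sum b_I^2$. Iterating the last display proves (7).

*Step 3: bounded functions.* Let $k$ be the least integer with $2^k>n$. Let $g_k$ equal the average of $g$ on each cell of $\mathcal I_k$, and put $f=g-g_k$. Then $|g_k|\le M$, $|f|\le2M$, $\int f=0$, and

$$D(g)=D(g_k)+\sum_{i=1}^nf(\mathbf u_i)-\sqrt n\,Z(f),\qquad n\,\mathcal E_n(g)=\sum_{I\in\mathcal I_{<k}}\beta_I(g_k)^2+n\|f\|_2^2 .$$

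Apply Hölder's inequality with three equal exponents. Use (7) at $3\lambda$ for the first term, the bound $e^x\le1+x+x^2$ on $[-1,1]$ for the second, and normality for the third. For $|\lambda|M\le1/96$ this gives

$$\log\mathbb Ee^{\lambda D(g)}\le3\lambda^2\Big(248\sum_{I\in\mathcal I_{<k}}\beta_I(g_k)^2+n\|f\|_2^2+\frac n2\|f\|_2^2\Big),$$

which implies (5). Markov's inequality for $\pm g$, with $\lambda=\min\{\sqrt{t/(750\,n\,\mathcal E_n(g))},\,1/(96M)\}$, gives (6). ∎

### A.4. Haar Coefficients

**Lemma 3.** *Under the assumptions of Theorem 1, if $h\in\mathscr H$ and $g=h\circ\phi^{-1}$, then $\mathcal E_n(g)\le C\,\mathsf B_n^2+\mathtt M^2/n$.*

*Proof.* For $n=1$ we have $\mathcal E_1(g)=\operatorname{Var}(g)\le\mathtt M^2$, so let $n\ge2$. Fix a level $j$. For $I\in\mathcal I_j$ we have $I_+=I_-+s\mathbf e$, where $\mathbf e$ is a coordinate vector and $s=2^{-\lfloor j/d\rfloor-1}\le2^{-j/d}$. Thus

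$$\beta_I(g)=2^j\int_{I_-}\big(g(\mathbf u+s\mathbf e)-g(\mathbf u)\big)\,d\mathbf u .$$

The Jacobian of $\phi^{-1}$ has operator norm at most $\mathtt c_2$ on the open cube, which is convex. Hence

$$|\beta_I(g)|\le\min\{\mathtt M,\ \mathtt c_2\mathtt L\,2^{-j/d}\}. \tag{9}$$

We next show that

$$\sum_{I\in\mathcal I_j}|\beta_I(g)|\le2^j\,2^{-j/d}\,\frac{\mathtt c_1}d\,\mathtt{TV}. \tag{10}$$

Let $E\subset(0,1)^d$ be a closed cube, let $h_\varepsilon$ be a standard mollification of $h\mathbf 1_{\mathcal O}$, and put $g_\varepsilon=h_\varepsilon\circ\phi^{-1}$. The set $\phi^{-1}(E)$ is compact in $\mathcal O$. Moving the mollifier onto the test field in Definition 3 shows that $\int_{\phi^{-1}(E)}\|\nabla h_\varepsilon\|\le\mathtt{TV}$ for small $\varepsilon$. By the fundamental theorem of calculus and a change of variables,

$$\int_{E\cap(E-s\mathbf e)}|g_\varepsilon(\mathbf u+s\mathbf e)-g_\varepsilon(\mathbf u)|\,d\mathbf u\le s\int_E\|\nabla g_\varepsilon\|\le s\int_{\phi^{-1}(E)}\|\nabla h_\varepsilon\|\,\frac{|\det\nabla\phi|}{\sigma_d(\nabla\phi)}\le s\,\frac{\mathtt c_1}d\,\mathtt{TV}.$$

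As $\varepsilon\to0$, $g_\varepsilon\to g$ almost everywhere. Apply Fatou's lemma and let $E$ increase to $(0,1)^d$. Since the cells $I_-$ are disjoint, (10) follows.

Multiplying (9) by (10) and summing over $j$ gives

$$\mathcal E_n(g)\le\frac{\mathtt c_1}d\,\mathtt{TV}\,\min\big\{\mathtt M\,\Sigma(1/d),\ \mathtt c_2\mathtt L\,\Sigma(2/d)\big\},\qquad\Sigma(a)=\sum_{j\ge0}\min\Big\{\frac{2^j}n,1\Big\}\,2^{-aj}.$$

An exponent $a\in\{1/d,2/d\}$ either equals $2$, equals $1$, or lies in $[1/d,2/3]$. Splitting the sum at $2^j=n$, we find $\Sigma(2)\le2/n$, $\Sigma(1)\le(3+\log_2n)/n$, and in the third case

$$\Sigma(a)\le\frac{n^{-a}}{1-2^{-1/3}}+\frac{n^{-a}}{1-2^{-a}}\le C\,d\,n^{-a}.$$

Thus $\Sigma(1/d)\le Cd\,\mathsf m_{n,d}^2$ and $\Sigma(2/d)\le Cd\,\mathsf l_{n,d}^2$. The factor $d$ cancels, and $\mathcal E_n(g)\le C\,\mathsf B_n^2$. ∎

### A.5. Proof of Theorem 1

We use two standard oscillation bounds. They involve no coupling, and they play the same role in [3].

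**(E)** Let $\mathscr F$ be a countable class with $|f|\le B$ and $\mathbb Ef(\mathbf x_1)^2\le\delta^2B^2$ for all $f\in\mathscr F$, where $0<\delta<1$. Let $J_{\mathscr F}$ be its uniform entropy integral for the constant envelope $B$. Then, with probability at least $1-e^{-t}$,

$$\|X_n\|_{\mathscr F}\le CB\Big(J_{\mathscr F}(\delta)+\frac{J_{\mathscr F}(\delta)^2}{\delta^2\sqrt n}+\delta\sqrt t+\frac t{\sqrt n}\Big).$$

This is the local maximal inequality [5, Theorem 5.2] combined with Talagrand's inequality [6, Theorem 3.3.9].

**(G)** Let $Z$ be a centered Gaussian process whose index set has covering numbers $N(\varepsilon)$ in the intrinsic semi-metric $\mathfrak d$, with $\int_0^\infty\sqrt{\log N(\varepsilon)}\,d\varepsilon<\infty$. Then $Z$ has a version with uniformly $\mathfrak d$-continuous paths. For each $\eta>0$, with probability at least $1-e^{-t}$, this version satisfies

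$$\sup_{\mathfrak d(h,h')\le\eta}|Z(h)-Z(h')|\le C\int_0^\eta\sqrt{1+\log N(\varepsilon)}\,d\varepsilon+\eta\sqrt{2t}.$$

This is Dudley's theorem combined with Gaussian concentration [6, Theorems 2.3.7 and 2.5.8].

*Step 1: reduction to the cube.* We may assume $\mathtt M>0$. The set $\mathcal A$ is Borel by pointwise measurability, and $\mathbb Q$ agrees with $\mathbb P_X$ on $\mathcal A$. Replace each $\mathbf x_i\notin\mathcal A$ by an independent draw from $\mathbb Q(\,\cdot\mid\mathcal A^c)$; nothing needs replacing if $\mathbb Q(\mathcal A^c)=0$. The new sample is i.i.d. with law $\mathbb Q$, and no value $h(\mathbf x_i)$ has changed.

We may thus assume $\mathbb P_X=\mathbb Q$. The points $\mathbf u_i=\phi(\mathbf x_i)$ are then uniform, and $X_n(h)=U_n(h\circ\phi^{-1})$.

*Step 2: the Gaussian process.* Suppose finitely many members of $\mathscr H$ are pairwise more than $2\varepsilon\mathtt M$ apart in $L_2(\mathbb Q)$. By the law of large numbers, the same holds in $L_2(\mu)$ for some empirical measure $\mu$ on $\mathcal Q$, so there are at most $\mathtt N(\varepsilon)$ of them. Taking a maximal such family shows that every subclass of $\mathscr H$ contains a $2\varepsilon\mathtt M$-net for itself in $L_2(\mathbb Q)$, of size at most $\mathtt N(\varepsilon)$.

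Since $\mathfrak d$ is dominated by the $L_2(\mathbb Q)$ distance and $J(1)<\infty$, (G) provides a continuous version $Z_n$ of $h\mapsto Z(h\circ\phi^{-1})$. By Theorem 2 it has the covariance of $X_n$. Pointwise convergence in $\mathscr H$ implies $\mathfrak d$-convergence, by bounded convergence. Hence $\|X_n-Z_n\|_{\mathscr H}=\|X_n-Z_n\|_{\mathscr H_0}$ almost surely.

*Step 3: the bound.* Fix $t>0$ and $\delta\in(0,1)$. Let $\mathscr H_\delta\subseteq\mathscr H_0$ be a $2\delta\mathtt M$-net of $\mathscr H_0$ with at most $\mathtt N(\delta)$ members, and let

$$\mathscr F=\{h-h':h,h'\in\mathscr H_0,\ \|h-h'\|_{L_2(\mathbb Q)}\le2\delta\mathtt M\}.$$

Then

$$\|X_n-Z_n\|_{\mathscr H_0}\le\|X_n-Z_n\|_{\mathscr H_\delta}+\|X_n\|_{\mathscr F}+\sup_{\mathfrak d(h,h')\le2\delta\mathtt M}|Z_n(h)-Z_n(h')|. \tag{11}$$

For the envelope $B=2\mathtt M$, the uniform covering number of $\mathscr F$ at $\varepsilon$ is at most $\mathtt N(\varepsilon/2)^2$, so $J_{\mathscr F}(\delta)\le3J(\delta)$. By (E) and (G), the last two terms of (11) sum to at most $C\,\mathsf F_n(t,\delta)$ outside an event of probability $2e^{-t}$.

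For the first term, apply (6) with $t'=t+\log\mathtt N(\delta)$ to each member of $\mathscr H_\delta$, and use Lemma 3. Outside an event of probability $2e^{-t}$,

$$\|X_n-Z_n\|_{\mathscr H_\delta}\le C\,\mathsf B_n\sqrt{t'}+\frac{C\,\mathtt M\,(1+t')}{\sqrt n}.$$

Since $\mathtt N$ is nonincreasing, $1+\log\mathtt N(\delta)\le J(\delta)^2/\delta^2$. The last summand is therefore at most $C\,\mathsf F_n(t,\delta)$.

This proves (3) with a fixed $\delta$ in place of the infimum. The process $Z_n$ depends on neither $t$ nor $\delta$, so letting $\delta$ run through a minimizing sequence completes the proof. ∎
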